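\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=2em}
\setlist[itemize]{leftmargin=1.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\omg}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the partition of energy for vortex motion in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
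\maketitle

\begin{abstract}
We study the incompressible Euler equations in the half-plane with non-negative, compactly supported initial vorticity in $L^p$, $p>2$. For every such datum, we show that at large times all but an arbitrarily small part of the kinetic energy sits in finitely many discs of fixed size, each at a distance proportional to $t$ from the origin. When the vorticity has an asymptotic velocity density in the sense of Iftimie, Lopes Filho and Nussenzveig Lopes, we prove that the energy splits among the moving Dirac masses of that density. This answers a question they raised in 2003. We also improve their bound on the backward spreading of the support from $(t\log t)^{1/2}$ to $t^{1/3}$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the large-time behavior of an ideal fluid in the half-plane $\bbH=\{z=(x,y):y>0\}$. The vorticity $\omg$, the velocity $u$ and the stream function $\psi$ obey
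\begin{equation}\label{eq:Euler}
\left\{
\begin{aligned}
&\rd_t\omg+u\cdot\nb\omg=0,\qquad u=(\rd_y\psi,-\rd_x\psi),\\
&-\Delta\psi=\omg,\qquad \psi|_{y=0}=0 .
\end{aligned}
\right.
\end{equation}
By odd reflection, a non-negative $\omg$ describes a pair of anti-parallel vortex tubes. Such a pair propels itself to the right, and \eqref{eq:Euler} has many traveling waves of this type, such as the Lamb dipole. One expects a general solution to sort itself into coherent dipoles of different speeds, followed by a passive wake. Away from special solutions, little of this picture has been proved. Here we prove, for arbitrary non-negative data, that the wake carries no energy and that the energy travels ballistically in localized packets.

\subsection{Main results}

Throughout, we assume that
\begin{equation}\label{eq:data}
\omg_0\in L^p(\bbH)\ \mbox{ for some } p\in(2,\infty],\qquad \omg_0\ge0,\qquad \omg_0\not\equiv0,\qquad \supp\omg_0\ \mbox{ is bounded}.
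\end{equation}
We let $\omg\in L^\infty_{loc}([0,\infty);L^1\cap L^p)$ be any weak solution of \eqref{eq:Euler} with this datum. One always exists, and it is unique if $p=\infty$. It conserves the mass, the impulse and the energy
\[
\Gamma=\int_\bbH\omg,\qquad I=\int_\bbH y\,\omg,\qquad E=\frac12\int_\bbH|u|^2 .
\]
We set $\kappa=\frac{p-2}{2p-2}$, with $\kappa=\frac12$ if $p=\infty$. The first result requires nothing beyond \eqref{eq:data}.

\begin{theorem}[Ballistic transport of the energy]\label{thm:main}
For every $\eta>0$ there are $N,R,\eps,T>0$ with the following property. For each $t\ge T$, one can find at most $N$ numbers $x_j(t)\ge\eps t$ such that
\[
\nrm{u(t)}_{L^2(D(t))}+\nrm{u(t)}_{L^\infty(D(t))}\le\eta,\qquad D(t):=\bbH\setminus\bigcup_jB\big((x_j(t),0),R\big).
\]
Moreover, there is $C=C(p,\omg_0)$ such that
\begin{equation}\label{eq:Morawetz}
\int_0^T\Big(\int_{|x|\le L}|u(t)|^2\Big)^2\ud t\le C\Big(L+\frac TL\Big)\qquad\mbox{for all } L\ge1,\ T>0 .
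\end{equation}
\end{theorem}

In particular, $u(t)\to0$ in $L^2\cap L^\infty$ on any region of the form $\{x\le o(t)\}$. To see where the vorticity and the energy go on the scale $x\sim t$, we define measures on $\bbR$ by
\[
\rho_t(A)=\int_{x\in tA}\omg(t),\qquad e_t(A)=\frac12\int_{x\in tA}|u(t)|^2 .
\]
Both families are tight as $t\to\infty$. Weak convergence is always understood against bounded continuous functions.

\begin{corollary}\label{cor:atomic}
Suppose that $t_n\to\infty$, $\rho_{t_n}\rightharpoonup\rho$ and $e_{t_n}\rightharpoonup e$. Then $e$ is a purely atomic measure on $(0,\infty)$ of total mass $E$, and $e(\{\alpha\})\le C\rho(\{\alpha\})^{1+\kappa/2}$ for all $\alpha$.
\end{corollary}

Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} say that $\omg$ has an \textit{asymptotic velocity density} $\rho$ if $\rho_t\rightharpoonup\rho$ as $t\to\infty$. Under this hypothesis they proved that
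\begin{equation}\label{eq:rho}
\rho=m_0\delta_0+\sum_{i\ge1}m_i\delta_{\alpha_i},\qquad \alpha_1>\alpha_2>\dots>0,\qquad m_0\ge0,\quad m_i>0\ \ (i\ge1),
\end{equation}
where either the sum is finite or $\alpha_i\to0$. In their concluding remarks they asked whether the kinetic energy is partitioned consistently with the vorticity, and noted that they could not deduce this from their hypothesis. Our second theorem shows that it is.

\begin{theorem}[Partition of the energy]\label{thm:partition}
Assume that $\omg$ has an asymptotic velocity density, written as in \eqref{eq:rho}, and put $\alpha_0=0$.
\begin{enumerate}[label=(\roman*)]
\item Almost every particle carrying vorticity has an asymptotic velocity $\lim_{t\to\infty}x(t)/t$, equal to one of the $\alpha_i$. The vorticity $\omg^{(i)}(t)$ carried by the particles with asymptotic velocity $\alpha_i$ has mass $m_i$.
\item There are numbers $E_i>0$, $i\ge1$, such that
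\[
e_t\rightharpoonup\sum_{i\ge1}E_i\delta_{\alpha_i}\quad\mbox{as } t\to\infty,\qquad \sum_{i\ge1}E_i=E .
\]
\item Let $u^{(i)}$ be the velocity generated by $\omg^{(i)}$. Then $\frac12\nrm{u^{(i)}(t)}_{L^2}^2\to E_i$ for $i\ge1$, while $u^{(0)}(t)\to0$ in $L^2\cap L^\infty(\bbH)$.
\item With $C=C(p,\omg_0)$, we have $C^{-1}\alpha_i^{2/\kappa}\le E_i\le\sum_{j\ge i}E_j\le C\alpha_i^{1/2}$ for all $i\ge1$.
\end{enumerate}
\end{theorem}

The monotonicity estimate behind these theorems also limits how far vorticity can move backward. The known bounds are $y\lesssim(t\log t)^{1/3}$ \cite{If} and $x\gtrsim-(t\log t)^{1/2}$ \cite{ILN} on the support of $\omg(t)$. We lower the second exponent and remove both logarithms.

\begin{theorem}[Confinement]\label{thm:confine}
There is an absolute constant $C$ such that, if $\supp\omg_0\subset\{x\ge x_0,\ y\le y_0\}$, then
\[
\supp\omg(t)\subset\big\{x\ge x_0-C(It)^{1/3},\ \ y\le y_0+C(It)^{1/3}\big\}\qquad\mbox{for all } t\ge0 .
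\]
\end{theorem}

For vorticity that lies only in $L^q$ with $q\le2$, the velocity need not be bounded, and it is remarked in \cite{ILN} that even the correct scaling was unknown. It is again $x\sim t$.

\begin{theorem}[Scaling for rough vorticity]\label{thm:rough}
Let $1<q\le2$. There are $c,C>0$ such that, for all $t\ge C$ and $V\ge1$,
\[
\rho_t(\{|\xi|>V\})\le CV^{-\frac{2q-2}{2q-1}},\qquad \rho_t([c,\infty))\ge c .
\]
The constants depend only on $q$, a lower bound for $E$, and upper bounds for $\nrm{\omg_0}_{L^q}$ and $\sup\{|z|:z\in\supp\omg_0\}$.
\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{itemize}
\item \textbf{Data in $L^q$}: Theorems \ref{thm:confine} and \ref{thm:rough} do not involve $\nrm{\omg_0}_{L^p}$. If $0\le\omg_0\in L^q$ is nontrivial and has bounded support, they therefore hold for any solution that is, at each time, the weak $L^q$ limit of a subsequence of the solutions with data $\min\{\omg_0,n\}$.
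\item \textbf{What we do not prove}: We do not know whether an asymptotic velocity density always exists. Theorem \ref{thm:main} and Corollary \ref{cor:atomic} are what we can say without it. We do not show that the packets converge to traveling waves, nor that the exponent $1/3$ is attained.
\end{itemize}
\end{remark}

\subsection{Discussion}

We place the results among earlier works.

\medskip
\noindent\textbf{Monotone moments}. Iftimie, Sideris and Gamblin \cite{ISG} found that, for non-negative vorticity in a quadrant, the horizontal center of vorticity grows linearly. They bounded the conserved energy by the derivative of this center and by a vertical moment. The half-plane version is in \cite{If}. Choi and Jeong \cite{CJ} developed this scheme for colliding vortex rings, where it yields infinite vortex stretching. For rings, Egamberganov and Yao \cite{EY} later showed that the vorticity leaves every cylinder in a time-integrated sense. In the half-plane, linear growth of the center says that \textit{some} fraction of the vorticity moves ballistically. It leaves open whether a fixed part of the energy stays near the origin or drifts away slowly. Theorem \ref{thm:main} excludes both.

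\medskip
\noindent\textbf{Dipoles and their wakes}. Traveling pairs that maximize the energy are orbitally stable \cite{BLL,AC}. Abe, Jeong and Yao \cite{AJY} extended this to well-separated trains of Lamb dipoles with increasing speeds. Perturbed dipoles can shed long tails \cite{CJ2}, and Chen and Sun \cite{CS} showed that data whose support diameter grows linearly are dense in $L^1$. Thus the vorticity of a general solution cannot be expected to stay in one bounded packet. Theorem \ref{thm:main} is a large-data statement, comparable in form to the weak versions of soliton resolution known for dispersive equations \cite{Tao}.

\medskip
\noindent\textbf{Confinement}. Bounds on the support of non-negative vorticity go back to Marchioro \cite{Ma} and were sharpened in \cite{ISG}. Cao, Fan and Wang \cite{CFW} recently improved the bound in the whole plane. These proofs use the conserved moment of inertia. In the half-plane, the impulse plays this role in the vertical direction, but no conserved moment controls the backward direction. The estimate \eqref{eq:fourth} below is our substitute.

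\subsection{Outline of the proof}

We start from the argument of \cite{ISG,CJ}. The moment $\int x\omg$ is increasing, and H\"older's inequality bounds the energy by a power of its derivative (Lemma \ref{lem:energy}). To follow all of the energy, we localize this argument and then remove the time average.

\begin{itemize}
\item \textbf{Localized monotonicity}: For an increasing weight $\varphi(x)$, the moment $\int\varphi\,\omg$ need not increase, since the upper part of a vortex moves backward. We show that it decreases at most at the rate $2\lambda^3I^2$ if $(\varphi')^{1/3}$ is $\lambda$--Lipschitz (Lemma \ref{lem:mono}). A bounded weight then gives \eqref{eq:Morawetz}. Bounded increasing weights were used in \cite{LNX} to control the velocity on the wall.

\item \textbf{From most times to all times}: The flux of energy has no sign, so energy might return to the slow region at rare times. On the scale $x\sim t$, however, energy is attached to atoms of the vorticity, and vorticity does not move to the left. A packet of energy moving to the left would have to use a fresh atom of definite mass at each step, and the total mass is finite. The concentration on atoms is analogous to the estimate of the nonlinear term in \cite{ILN}.

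\item \textbf{Convergence of the partition}: Near a ray $x=ct$ that carries little vorticity, the fluid is slower than the ray. Particles cross it only once, which makes the flux of energy through it integrable in time. This resembles the monotonicity method of Martel and Merle \cite{MM}.

\item \textbf{Confinement}: A quartic weight shows that the mass lying a distance $L$ behind the initial support is $O(t/L^4)$. The flux of this mass is quadratic once the slow drift caused by the bulk is removed. An iteration in the style of De Giorgi, with moving levels, then shows that the mass vanishes beyond $L\sim t^{1/3}$.
\end{itemize}

\subsection{Notation and conventions}

For $z=(x,y)$ and $z'=(x',y')$ in $\bbH$, we write
\[
X=x-x',\qquad Y=y-y',\qquad S=y+y',\qquad r^2=X^2+Y^2,\qquad r_*^2=X^2+S^2=r^2+4yy' .
\]
In double integrals, $f$ and $f'$ stand for $f(z)\,\ud z$ and $f(z')\,\ud z'$. Integrals and norms are taken over $\bbH$ unless indicated. Constants may depend on $p$ and $\omg_0$, but not on time, unless we say otherwise.

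\section{Preliminaries}

\subsection{Green function and Biot--Savart law}

We have $\psi=G[\omg]:=\int G(\cdot,z')\omg'$ and $u=K[\omg]:=\int K(\cdot,z')\omg'$, where
\begin{equation}\label{eq:kernels}
G=\frac1{4\pi}\log\Big(1+\frac{4yy'}{r^2}\Big),\qquad K_1=\frac1{2\pi}\Big(\frac S{r_*^2}-\frac Y{r^2}\Big),\qquad K_2=\frac1{2\pi}\Big(\frac X{r^2}-\frac X{r_*^2}\Big).
\end{equation}
The kernel $K_2$ is antisymmetric in $(z,z')$. Since $\max\{r,y'\}\le r_*\le r+2y'$, we have
\begin{equation}\label{eq:kernel-bounds}
|K(z,z')|=|\nb_zG|=\frac{y'}{\pi rr_*}\le\frac1\pi\min\Big\{\frac1r,\frac{y'}{r^2}\Big\},\qquad 0\le G\le\frac1{2\pi}\log\Big(1+\frac{2y'}r\Big).
\end{equation}
For $0\le f\in L^p$ with bounded support, we put $E[f]=\frac12\int|K[f]|^2=\frac12\int G[f]f$. Splitting the integral at a suitable radius gives the standard bound
\begin{equation}\label{eq:interp}
\sup_z\int\frac{f'}r\le C_p\nrm f_{L^p}^{1-\kappa}\nrm f_{L^1}^\kappa .
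\end{equation}

\subsection{Non-negative solutions in the half-plane}

\noindent\textbf{Flow map}. The velocity is bounded by \eqref{eq:interp}, and it lies in $W^{1,q}_{loc}$ for every finite $q\in(2,p]$. We apply the DiPerna--Lions theory \cite{DL} to the odd extension of $\omg$. It provides a measure-preserving flow $\Phi_t$ of $\bbH$ such that $\omg(t)\circ\Phi_t=\omg_0$ and $t\mapsto\Phi_t(a)$ is an integral curve of $u$ for almost every $a$. Also, $\omg$ is continuous in time with values in $L^q$.

Hence $\omg\ge0$, the Lebesgue norms of $\omg$ are conserved, and $u$ is continuous with $|u|\le U_0$ for a constant $U_0$. The support of $\omg(t)$ stays within distance $U_0t$ of $\supp\omg_0$. For $h\in C^1$,
\begin{equation}\label{eq:weak}
\frac{\ud}{\ud t}\int h\,\omg=\int(\rd_th+u\cdot\nb h)\,\omg .
\end{equation}
Taking $h=y$ and using the antisymmetry of $K_2$ shows that $I$ is conserved. Conservation of $E$ is the case $\varphi=1$ of Lemma \ref{lem:flux}.

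\medskip
\noindent\textbf{A priori estimates}. The next lemma says that a small local mass generates small fields.

\begin{lemma}\label{lem:local}
Let $0\le f\le\omg(t)$, $z\in\bbH$ and $0<R\le\infty$, and put $m=\int_{B(z,R)}f$. Then
\begin{equation}\label{eq:local}
|K[f](z)|\le C_*m^\kappa+\frac I{\pi R^2},\qquad G[f](z)\le Cm^{\kappa/2}+\frac I{\pi R}.
\end{equation}
In particular, $\psi$ is bounded uniformly in time. Furthermore,
\begin{equation}\label{eq:GN}
\nrm{K[f]}_{L^\infty}\le CE[f]^{\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
Outside $B(z,R)$, we use $|K|\le y'/(\pi R^2)$ and $G\le y'/(\pi R)$. Inside the ball, \eqref{eq:interp} gives the bound for $K[f]$. There we also have $G\le C(y'/r)^{1/2}$, and
\[
\int_{B(z,R)}\Big(\frac{y'}r\Big)^{1/2}f'\le I^{1/2}\Big(\int_{B(z,R)}\frac{f'}r\Big)^{1/2}\le Cm^{\kappa/2}.
\]
For \eqref{eq:GN}, let $v$ be the planar velocity generated by the odd extension of $f$, and let $\bar v(z)$ be its average over $B(z,\ell)$. Then $|\bar v|\le CE[f]^{1/2}\ell^{-1}$. The convolution kernel of $v-\bar v$ vanishes for $r>\ell$ and is bounded by $1/(2\pi r)$. Hence $|v-\bar v|\le C\nrm f_{L^p}\ell^{1-2/p}$, and we optimize in $\ell$.
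\end{proof}

\section{Key inequalities}

\subsection{Relation between the energy and the flux of vorticity}

Define
\[
F[f]=\iint\frac S{r_*^2}\,ff' .
\]
By \eqref{eq:kernels} and symmetrization, $\frac{\ud}{\ud t}\int x\omg=\frac1{2\pi}F[\omg]$. The following estimate plays the role of the energy bounds in \cite{ISG,CJ}.

\begin{lemma}\label{lem:energy}
For $0\le f\in L^p$ with bounded support, we have
\begin{equation}\label{eq:energy}
E[f]^2\le C\,F[f]\Big(\int yf\Big)^{4/3}\Big(\iint\frac{ff'}r\Big)^{1/3}
\end{equation}
with an absolute constant $C$. In particular, $E[f]^2\le CF[f]$ whenever $0\le f\le\omg(t)$.
\end{lemma}

\begin{proof}
Put $w=4yy'/r^2$. Since $S\ge2\sqrt{yy'}=r\sqrt w$ and $r_*^2=r^2(1+w)$,
\[
\frac S{r_*^2}\cdot\frac{(yy')^{2/3}}{r^{1/3}}\ge\frac{\sqrt w}{r(1+w)}\cdot\Big(\frac w4\Big)^{2/3}r=4^{-2/3}\frac{w^{7/6}}{1+w}\ge c\log^2(1+w)=16\pi^2c\,G^2 .
\]
By the Cauchy--Schwarz inequality, $E[f]^2\le CF[f]\iint(yy')^{2/3}r^{-1/3}ff'$. H\"older's inequality gives \eqref{eq:energy}, and the last assertion follows from \eqref{eq:interp}.
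\end{proof}

\subsection{Localized monotonicity lemma}

For numbers $a,a'\ge0$, formula \eqref{eq:kernels} gives
\begin{equation}\label{eq:H}
H:=aK_1(z,z')+a'K_1(z',z)=\frac1{2\pi}\Big((a+a')\frac S{r_*^2}-(a-a')\frac Y{r^2}\Big).
\end{equation}

\begin{lemma}\label{lem:mono}
Let $b:\bbR\to[0,\infty)$ be $\lambda$--Lipschitz, and let $\varphi$ be a primitive of $b^3$. Then
\begin{equation}\label{eq:mono}
\frac{\ud}{\ud t}\int\varphi(x)\,\omg\ge\frac1{2\pi}F\big[\omg\one_{\{b(x)=1\}}\big]-2\lambda^3I^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta=b(x)$, $\beta'=b(x')$, $a=\beta^3$ and $a'=\beta'^3$. By \eqref{eq:weak} and symmetrization, the left-hand side of \eqref{eq:mono} equals $\frac12\iint H\omg\omg'$. Where $\beta=\beta'=1$, we have $H=S/(\pi r_*^2)$. It therefore suffices to prove that, everywhere,
\begin{equation}\label{eq:H-lower}
\pi H\ge-8\lambda^3yy' .
\end{equation}
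By symmetry we may assume $Y\ge0$. If $a\le a'$, then $H\ge0$, so let $a>a'$. A computation gives
\[
\frac S{r_*^2}-\frac Y{r^2}=\frac{2y'(X^2-SY)}{r^2r_*^2},\qquad\mbox{hence}\qquad \pi H=\frac{a'S}{r_*^2}+(a-a')\frac{y'(X^2-SY)}{r^2r_*^2}.
\]
This is non-negative unless $X^2<SY$, so we may assume $|X|\le S$. We use $a-a'\le3\lambda|X|\beta^2$, $|X|Y\le r^2/2$ and $\beta^2\le2\beta'^2+2\lambda^2S^2$ to obtain
\[
\pi H\ge\frac S{r_*^2}\Big(\beta'^3-\frac32\lambda y'\beta^2\Big)\ge\frac S{r_*^2}\Big(\beta'^3-3\lambda y'\beta'^2-3\lambda^3y'S^2\Big).
\]
The minimum of $\beta'^3-3\lambda y'\beta'^2$ over $\beta'\ge0$ is $-4\lambda^3y'^3$, which is at least $-\lambda^3y'S^2$ because $2y'\le S$. Thus $\pi H\ge-4\lambda^3y'S^3/r_*^2\ge-4\lambda^3y'S$. Since $S\le2y$, this proves \eqref{eq:H-lower}.
\end{proof}

Three choices of $b$ will be used.

\begin{corollary}\label{cor:weights}
Let $\supp\omg_0\subset\{x\ge x_0\}$. For $L,T>0$, $0\le t_1\le t_2$ and $x_1<x_2$, we have
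\begin{align}
\int_0^TF\big[\omg(t)\one_{\{|x|\le L\}}\big]\,\ud t&\le8\pi\Gamma L+\frac{4\pi I^2T}{L^3},\label{eq:flux-int}\\
\int_{x\le x_1}\omg(t_2)&\le\int_{x<x_2}\omg(t_1)+\frac{64I^2(t_2-t_1)}{(x_2-x_1)^4},\label{eq:one-way}\\
\int(x_0-x)_+^4\,\omg(T)&\le8I^2T .\label{eq:fourth}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{eq:flux-int}, take $b=\min\{1,(2-|x|/L)_+\}$. Then $\lambda=1/L$, and we can arrange $0\le\varphi\le4L$. For \eqref{eq:one-way}, take the tent function on $[x_1,x_2]$ with slope $\lambda$, where $\lambda^3=32(x_2-x_1)^{-4}$. Then $\int b^3=1$, so we can arrange $\one_{\{x\le x_1\}}\le1-\varphi\le\one_{\{x<x_2\}}$. For \eqref{eq:fourth}, take $b=(x_0-x)_+$ and $\varphi=-b^4/4$.
\end{proof}

\subsection{Estimates on the localized energy}

The density $\frac12\psi\omg$ is more convenient than $\frac12|u|^2$, because it is non-negative, bounded by $C\omg$, and evolves without reference to the pressure. The two agree on large scales.

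\begin{lemma}\label{lem:densities}
Let $\varphi(x)$ be Lipschitz and constant on each component of the complement of an interval of length $W$. Then
\[
\Big|\int\varphi|u|^2-\int\varphi\,\psi\omg\Big|\le C\nrm{\rd_x\varphi}_{L^\infty}W^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $\psi=0$ on the wall, and $\psi=O(|z|^{-1})$, $\nb\psi=O(|z|^{-2})$ at infinity. Integration by parts shows that the difference equals $-\int\rd_x\varphi\,\psi\,\rd_x\psi$. Let $Q$ be the vertical strip over the interval. By \eqref{eq:kernel-bounds},
\[
\nrm{G(\cdot,z')}_{L^2(Q)}^2\le W\int_\bbR\log^2\Big(1+\frac{2y'}{|v|}\Big)\ud v=CWy' .
\]
Minkowski's inequality gives $\nrm\psi_{L^2(Q)}\le C(WI\Gamma)^{1/2}$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

Define $\tilde e_t(A)=\frac12\int_{x\in tA}\psi\omg(t)$. The measures $\rho_t$ and $\tilde e_t$ are supported in a fixed interval for $t\ge1$. Applying Lemma \ref{lem:densities} to $\varphi=\chi(x/t)$, we see that $e_t$ is tight as $t\to\infty$ and that
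\begin{equation}\label{eq:same}
e_t-\tilde e_t\rightharpoonup0\qquad\mbox{as } t\to\infty .
\end{equation}

\begin{lemma}\label{lem:flux}
For $\varphi=\varphi(t,x)$ of class $C^1$,
\begin{equation}\label{eq:flux}
\frac{\ud}{\ud t}\int\varphi\,\psi\omg=\int(\rd_t\varphi+u_1\rd_x\varphi)\,\psi\omg+\iint\big(\varphi(t,x)-\varphi(t,x')\big)\,u(z')\cdot\nb_{z'}G\;\omg\omg' .
\end{equation}
If $\varphi$ does not depend on $t$, the right-hand side is bounded in absolute value by $C\nrm{\rd_x\varphi}_{L^\infty}$.
\end{lemma}

\begin{proof}
Fix a finite $q\in(2,p]$, with dual exponent $q'<2$. Approximating $G(z,\cdot)$ in $W^{1,q'}_{loc}$ by $C^1$ functions in \eqref{eq:weak}, we get $\rd_t\psi(z)=\int u(z')\cdot\nb_{z'}G\,\omg'$. This function and $\nb\psi$ are continuous in $(t,z)$, so we may take $h=\varphi\psi$ in \eqref{eq:weak}. Since $u\cdot\nb\psi=0$, we obtain \eqref{eq:flux} without the term containing $\varphi(t,x')$. That term equals $-\int\varphi\,(u\cdot\nb\psi)\,\omg=0$. The last assertion follows from $|\nb_{z'}G|\le1/(\pi r)$ and the boundedness of $u$ and $\psi$.
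\end{proof}

\section{Ballistic transport}

\subsection{Decay on average}

\begin{proposition}\label{prop:average}
For $L\ge1$ and $T>0$,
\begin{equation}\label{eq:average}
\int_0^T\Big(\int_{|x|\le L}\psi\omg\Big)^2\ud t\le C\Big(L+\frac T{L^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\omg\one_{\{|x|\le2L\}}$. By \eqref{eq:local}, $G[\omg-f]\le I/(\pi L)$ on $\{|x|\le L\}$. Together with Lemma \ref{lem:energy}, this gives
\[
\int_{|x|\le L}\psi\omg\le2E[f]+\frac{I\Gamma}{\pi L}\le CF[f]^{1/2}+\frac CL .
\]
We square, integrate in time and apply \eqref{eq:flux-int}.
\end{proof}

Lemma \ref{lem:densities} gives $\int_{|x|\le L}|u|^2\le\int_{|x|\le2L}\psi\omg+CL^{-1/2}$, so \eqref{eq:Morawetz} follows from \eqref{eq:average}.

\subsection{Removing the time average}

\begin{proposition}\label{prop:limit}
Suppose that $T_n\to\infty$, $\rho_{T_n}\rightharpoonup\rho$ and $\tilde e_{T_n}\rightharpoonup e$. Then both limits are supported in $[0,\infty)$,
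\begin{equation}\label{eq:atomic}
\ud e(\xi)\le C\rho(\{\xi\})^{\kappa/2}\,\ud\rho(\xi),
\end{equation}
and $e(\{0\})=0$.
\end{proposition}

\begin{proof}
For $\tau\in[0,1]$, let $\rho^n_\tau$ and $e^n_\tau$ be the images of the measures $\omg(\tau T_n)\,\ud z$ and $\frac12\psi\omg(\tau T_n)\,\ud z$ under $z\mapsto x/T_n$. They are supported in a fixed interval. Tested against a $C^1$ function, they are Lipschitz in $\t\relax\tau$ uniformly in $n$, by \eqref{eq:weak} and Lemma \ref{lem:flux}. After passing to a subsequence, they converge for every $\tau$ to measures $\bar\rho_\tau$ and $\bar e_\tau$ that are weakly continuous in $\tau$. We have $\bar\rho_1=\rho$ and $\bar e_1=e$. By \eqref{eq:fourth} and the boundedness of $\psi$, all these limits are supported in $[0,\infty)$.

\medskip
\noindent\textbf{Step 1}. \underline{The energy lives on atoms of the vorticity}: Fix a continuous $\zeta$ with $\one_{[-1,1]}\le\zeta\le\one_{[-2,2]}$. For $\delta>0$, put $g^n_\delta(\xi)=\int\zeta((\xi-\xi')/\delta)\,\ud\rho^n_\tau(\xi')$. By \eqref{eq:local} with $R=\delta T_n$,
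\[
\ud e^n_\tau\le C\Big((g^n_\delta)^{\kappa/2}+\frac1{\delta T_n}\Big)\ud\rho^n_\tau .
\]
As $n\to\infty$, the functions $g_\delta^n$ converge locally uniformly to the function $g_\delta$ defined in the same way from $\bar\rho_\tau$. As $\delta\to0$, $g_\delta(\xi)\to\bar\rho_\tau(\{\xi\})$ boundedly. Hence
\begin{equation}\label{eq:atomic-tau}
\ud\bar e_\tau(\xi)\le C_0\,\bar\rho_\tau(\{\xi\})^{\kappa/2}\,\ud\bar\rho_\tau(\xi)\qquad\mbox{for every } \tau\in[0,1].
\end{equation}
The case $\tau=1$ is \eqref{eq:atomic}.

\medskip
\noindent\textbf{Step 2}. \underline{The vorticity does not move to the left}: Let $\tau<\tau'$ and $\xi'<\xi$, and choose $\xi'<\xi_1<\xi_2<\xi$. We apply \eqref{eq:one-way} with $x_j=\xi_jT_n$. The error is $O(T_n^{-3})$, so in the limit
\begin{equation}\label{eq:one-way-limit}
\bar\rho_{\tau'}((-\infty,\xi'])\le\bar\rho_\tau((-\infty,\xi)).
\end{equation}

\medskip
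\noindent\textbf{Step 3}. \underline{No energy at the origin for almost every $\tau$}: For $\eps>0$, Fatou's lemma and \eqref{eq:average} with $L=\eps T_n$ give
\[
\int_0^1\bar e_\tau(\{0\})^2\,\ud\tau\le\liminf_{n\to\infty}\int_0^1e^n_\tau((-\eps,\eps))^2\,\ud\tau\le C\eps .
\]
Thus $\bar e_\tau(\{0\})=0$ for almost every $\tau$.

\medskip
\noindent\textbf{Step 4}. \underline{No energy at the origin for $\tau=1$}: Suppose that $\bar e_1(\{0\})=2\eta>0$, and set $m=(\eta/(C_0\Gamma))^{2/\kappa}$. Starting from $\tau_0=0$ and $\xi_0=1$, we construct
\[
\tau_1<\tau_2<\dots<1,\qquad \xi_1>\xi_2>\dots>0,\qquad\mbox{with}\qquad \bar\rho_{\tau_k}(\{\xi_k\})\ge m\quad(k\ge1).
\]
Given $(\tau_k,\xi_k)$, weak continuity shows that $\bar e_\tau((-\xi_k,\xi_k))>\eta$ for all $\tau$ close to $1$. By Step 3, we can pick such a $\tau=\tau_{k+1}\in(\tau_k,1)$ for which $\bar e_\tau(\{0\})=0$. Then $\bar e_{\tau_{k+1}}((0,\xi_k))>\eta$. By \eqref{eq:atomic-tau}, the measure $\bar\rho_{\tau_{k+1}}$ has an atom $\xi_{k+1}\in(0,\xi_k)$ of mass at least $m$.

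Now put $M_k=\bar\rho_{\tau_k}((-\infty,\xi_k])$. By \eqref{eq:one-way-limit},
\[
M_{k+1}\le\bar\rho_{\tau_k}((-\infty,\xi_k))\le M_k-m\qquad\mbox{for all } k\ge1 .
\]
This is impossible, since $0\le M_k\le\Gamma$.
\end{proof}

Corollary \ref{cor:atomic} follows from this proposition and \eqref{eq:same}. We also obtain
\begin{equation}\label{eq:no-slow}
\lim_{\eps\to0}\ \limsup_{t\to\infty}\int_{x\le\eps t}\psi\omg=0 .
\end{equation}
Otherwise there would be $T_n\to\infty$ and $\eps_n\to0$ with $\tilde e_{T_n}((-\infty,\eps_n])$ bounded below, and a limit point would charge $(-\infty,0]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove the first assertion. Let $\sigma>0$. By \eqref{eq:local}, there are $m,R_1>0$ such that $\psi(t)\le\sigma$ outside the set
\[
\mathcal S(t)=\Big\{z\in\bbH:\int_{B(z,R_1)}\omg(t)\ge m\Big\}.
\]
By \eqref{eq:no-slow}, there are $\eps,T>0$ such that $\int_{x\le\eps t}\psi\omg\le\sigma$ for $t\ge T$. For such $t$, put
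\[
\mathcal S_\eps=\mathcal S(t)\cap\{x>\eps t\},\qquad g=\omg\one_{\mathcal S_\eps},\qquad f=\omg-g .
\]
Then $2E[f]\le\int\psi f\le(\Gamma+1)\sigma$. In view of \eqref{eq:GN}, we can fix $\sigma$ so small that
\[
\nrm{K[f]}_{L^2}+\nrm{K[f]}_{L^\infty}\le\eta/2 .
\]

Choose a maximal family of points $z_j=(x_j,y_j)\in\mathcal S_\eps$ at mutual distances at least $2R_1$. The balls $B(z_j,R_1)$ are disjoint, and each contains mass at least $m$. So there are at most $N=\Gamma/m$ points, and $(y_j-R_1)m\le I$. Therefore $\mathcal S_\eps$ is covered by the balls $B((x_j,0),R_2)$ with $R_2=3R_1+I/m$. If $R\ge2R_2$ and $z\in D(t)$, then \eqref{eq:kernel-bounds} gives
\[
|K[g](z)|\le\frac{4I}\pi\sum_j|z-(x_j,0)|^{-2}.
\]
The $L^2(D(t))$ and $L^\infty(D(t))$ norms of the right-hand side are at most $CN/R$ and $CN/R^2$. Taking $R$ large finishes the proof.
\end{proof}

\section{Partition of the energy}

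In this section we assume that $\rho_t\rightharpoonup\rho$ and prove Theorem \ref{thm:partition}. By Proposition \ref{prop:limit}, $\rho$ is supported in $[0,\infty)$. The first step also recovers \eqref{eq:rho}. We use Theorem \ref{thm:confine}, whose proof in Section \ref{sec:confine} does not depend on this section.

\medskip
\noindent\textbf{Step 1}. \underline{Rays that are crossed only once}: Call $c>0$ a \textit{gap} if $C_*\rho(\{c\})^\kappa<c/2$, with $C_*$ as in \eqref{eq:local}. For a gap $c$, choose $\delta\in(0,c/4)$ such that $C_*\rho([c-2\delta,c+2\delta])^\kappa<c/2$. By \eqref{eq:local} with $R=\delta t$, there is $t_0\ge1$ such that
\[
|u(t,z)|\le c/2\qquad\mbox{on } \Sigma_t:=\{|x/t-c|\le\delta\},\qquad t\ge t_0 .
\]
Along a trajectory, the ratio $\xi(t)=x(t)/t$ satisfies $t\dot\xi=u_1-\xi$. This is at most $-c/4$ while the particle is in $\Sigma_t$. Hence, after time $t_0$, a particle visits $\Sigma_t$ during at most one time interval and leaves it to the left. That interval has $\ud t/t$--measure at most $8\delta/c\le2$. Integrating over the particles, we get
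\begin{equation}\label{eq:sector}
\int_{t_0}^\infty\rho_t([c-\delta,c+\delta])\,\frac{\ud t}t\le2\Gamma .
\end{equation}
It follows that $\rho((c-\delta,c+\delta))=0$. A number $\alpha>0$ that is not a gap is an atom of mass at least $(\alpha/(2C_*))^{1/\kappa}$. There are finitely many of these in $[\eps,\infty)$ for each $\eps>0$. This proves \eqref{eq:rho}, and the gaps are exactly the positive numbers other than the $\alpha_i$.

\medskip
\noindent\textbf{Step 2}. \underline{Asymptotic velocities}: For almost every particle carrying vorticity, Theorem \ref{thm:confine} and the bound $|u|\le U_0$ give
\[
0\le\liminf_{t\to\infty}\xi(t)\le\limsup_{t\to\infty}\xi(t)\le U_0 .
\]
By Step 1, $\xi(t)$ eventually stays on one side of any given gap, at a positive distance from it. As the gaps are dense in $(0,\infty)$, the limit of $\xi(t)$ exists and is one of the $\alpha_i$, $i\ge0$. By dominated convergence, $\rho$ is the image of $\omg_0\,\ud z$ under this limit. This proves (i).

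\medskip
\noindent\textbf{Step 3}. \underline{Convergence of the energy ahead of a gap}: Let $c$, $\delta$ and $t_0$ be as in Step 1. Take a smooth $\chi:\bbR\to[0,1]$ that vanishes on $(-\infty,c-\delta]$ and equals $1$ on $[c+\delta,\infty)$. We apply \eqref{eq:flux} with $\varphi=\chi(x/t)$, and write $\sigma(t)=\rho_t([c-\delta,c+\delta])$. Here constants may depend on $c$ and $\delta$.

The first term on the right of \eqref{eq:flux} is $O(\sigma(t)/t)$, because $|\rd_t\varphi+u_1\rd_x\varphi|\le Ct^{-1}\one_{\Sigma_t}$ and $\psi$ is bounded. In the second term we distinguish three kinds of pairs $(z,z')$.
\begin{itemize}
\item If one of the points is in $\Sigma_t$, we use $|\varphi(t,x)-\varphi(t,x')|\le Cr/t$ and $|\nb_{z'}G|\le1/(\pi r)$. These pairs contribute $O(\sigma(t)/t)$.
\item If the points are on opposite sides of $\Sigma_t$, then $r\ge2\delta t$ and $|\nb_{z'}G|\le y/(\pi r^2)$. These pairs contribute $O(t^{-2})$.
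\item If both points are on the same side of $\Sigma_t$, the integrand vanishes.
\end{itemize}
Thus
\[
\Big|\frac{\ud}{\ud t}\int\chi\,\ud\tilde e_t\Big|\le C\Big(\frac{\sigma(t)}t+\frac1{t^2}\Big).
\]
The right-hand side is integrable on $[t_0,\infty)$ by \eqref{eq:sector}, so $\int\chi\,\ud\tilde e_t$ converges.

By Proposition \ref{prop:limit}, every limit point of $\tilde e_t$ has the form $\sum_{i\ge1}E_i\delta_{\alpha_i}$ with $\sum_{i\ge1}E_i=E$. We have just shown that $\sum_{\alpha_i>c}E_i$ is the same for all limit points, for every gap $c$. Hence the limit point is unique. With \eqref{eq:same}, this proves (ii), except for the positivity of $E_i$, which follows from (iv).

\medskip
\noindent\textbf{Step 4}. \underline{Energy of each part}: Fix $i\ge1$. Choose $\delta>0$ such that $[\alpha_i-2\delta,\alpha_i+2\delta]$ contains no $\alpha_j$ with $j\ne i$, $j\ge0$. Put
\[
f_1=\omg\one_{\{|x/t-\alpha_i|\le\delta\}},\qquad f_2=\omg\one_{\{|x/t-\alpha_i|\le2\delta\}} .
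\]
By Step 2 and dominated convergence, $\nrm{f_k-\omg^{(i)}}_{L^1}\to0$ for $k=1,2$. By Step 3, $\frac12\int\psi f_k\to E_i$. Since $\psi$ is bounded, $\frac12\int\psi\,\omg^{(i)}\to E_i$ as well. Using the symmetry of $G$, the boundedness of $\psi$, and \eqref{eq:local} with $R=\delta t$, we find
\[
0\le\int\psi\,\omg^{(i)}-2E[\omg^{(i)}]=\int G[\omg-\omg^{(i)}]\,\omg^{(i)}\le\int G[\omg-f_2]\,f_1+o(1)\le\frac{I\Gamma}{\pi\delta t}+o(1).
\]
Hence $E[\omg^{(i)}]\to E_i$. For the slow part and any $\eps>0$, we have
\[
2E[\omg^{(0)}]\le\int_{x\le\eps t}\psi\omg+C\int_{x>\eps t}\omg^{(0)} .
\]
The last integral tends to zero by dominated convergence. Therefore \eqref{eq:no-slow} gives $E[\omg^{(0)}]\to0$, and \eqref{eq:GN} completes the proof of (iii).

\medskip
\noindent\textbf{Step 5}. \underline{Energy and speed}: On $\{|x/t-\alpha_i|\le\delta\}$, the estimates \eqref{eq:GN} and \eqref{eq:local} give
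\[
|u|\le CE[f_2]^{\kappa/2}+\frac I{\pi\delta^2t^2}\le CE_i^{\kappa/2}+o(1).
\]
Since $m_i>0$, some particle has asymptotic velocity $\alpha_i$, and it stays in this region for all large $t$. Thus $\alpha_i\le CE_i^{\kappa/2}$.

For the upper bound, Step 3 shows that $\liminf_{t\to\infty}\tilde e_t((-2\alpha_i,2\alpha_i))\ge\sum_{j\ge i}E_j$. We apply \eqref{eq:average} with $L=2\alpha_iT$, divide by $T$, and let $T\to\infty$. This gives $(\sum_{j\ge i}E_j)^2\le C\alpha_i$, which proves (iv). \qed

\section{Confinement of the support}\label{sec:confine}

We prove Theorem \ref{thm:confine}. In this section all constants are absolute. Let $g(z)$ be either $y-y_0$ or $x_0-x$, so that $g\le0$ on $\supp\omg_0$. Fix $T>0$. For a constant $\theta\in(0,1/12]$ chosen below, define
\[
L=\Big(\frac{IT}\theta\Big)^{1/3},\qquad h(t,z)=g(z)-\frac{Lt}T,\qquad \ell_n=(2-2^{-n})L,\qquad \mu_n=\sup_{0\le t\le T}\int_{h>\ell_n}\omg(t).
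\]
We claim that
\begin{equation}\label{eq:DG}
\mu_n\le8^{-n}\,\frac{\theta L^2}T\qquad\mbox{for all } n\ge0 .
\end{equation}
This implies that $\omg(T)$ vanishes on $\{h>2L\}=\{g>3L\}$, which is the theorem.

\medskip
\noindent\textbf{Step 1}. \underline{The case $n=0$}: If $g=y-y_0$, then $\mu_0\le I/L=\theta L^2/T$. If $g=x_0-x$, then \eqref{eq:fourth} gives $\mu_0\le8I^2T/L^4=8\theta^2L^2/T\le\theta L^2/T$.

\medskip
\noindent\textbf{Step 2}. \underline{Velocity generated by the lower levels}: Assume \eqref{eq:DG} for the indices $0,\dots,n$. Write $\omg=\omg^\flat+\omg^\sharp$ with $\omg^\sharp=\omg\one_{\{h>\ell_n\}}$. Let $t\le T$, and let $z$ satisfy $h(t,z)\ge\ell_n+2^{-n-2}L$. The distance from $z$ to $\{h\le\ell_0\}$ is at least $L/4$. For $0\le k<n$, its distance to $\{\ell_k<h\le\ell_{k+1}\}$ is at least $2^{-k-3}L$. By \eqref{eq:kernel-bounds},
\begin{equation}\label{eq:low}
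|K[\omg^\flat](z)|\le\frac{16I}{\pi L^2}+\sum_{k=0}^{n-1}\frac{2^{k+3}\mu_k}{\pi L}\le(6\theta+4\theta)\frac LT\le\frac LT .
\end{equation}

\medskip
\noindent\textbf{Step 3}. \underline{The quadratic estimate}: Take a smooth non-decreasing $\phi$ that vanishes on $(-\infty,\ell_n+2^{-n-2}L]$, equals $1$ on $[\ell_{n+1},\infty)$, and satisfies $|\phi''|\le C4^nL^{-2}$. Put $a=\phi'(h(t,z))$ and $a'=\phi'(h(t,z'))$. By \eqref{eq:weak} and \eqref{eq:low},
\[
\frac{\ud}{\ud t}\int\phi(h)\,\omg=\int a\Big(\nb g\cdot u-\frac LT\Big)\omg^\sharp\le\frac12\iint\nb g\cdot\big(aK(z,z')+a'K(z',z)\big)\,\omg^\sharp\omg^{\sharp\prime}.
\]
If $g=y-y_0$, the kernel on the right is $(a-a')K_2$, and $|K_2|\le1/(2\pi r)$. If $g=x_0-x$, the kernel is $-H$, with $H$ as in \eqref{eq:H}, and the term containing $a+a'$ has a favorable sign. In both cases the kernel is at most
\[
\frac{|a-a'|}{2\pi r}\le\frac{\nrm{\phi''}_{L^\infty}}{2\pi}.
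\]
Since $\int\phi(h)\,\omg$ vanishes at $t=0$, integration in time yields
\[
\mu_{n+1}\le C_14^n\frac T{L^2}\,\mu_n^2\le C_1\theta\,16^{-n}\,\frac{\theta L^2}T .
\]
If $8C_1\theta\le1$, this is \eqref{eq:DG} for the index $n+1$. \qed

\section{Scaling for rough vorticity}

We prove Theorem \ref{thm:rough}. In this section constants depend only on the quantities listed in its statement. These control $\Gamma$ and $I$ from above. For $M\ge1$, the function $\omg^M=\omg\one_{\{\omg\le M\}}$ is transported by the flow, and $\nrm{\omg-\omg^M}_{L^1}\le CM^{1-q}$.

\medskip
\noindent\textbf{Upper bound}. By Fubini's theorem and \eqref{eq:interp} with $p=\infty$,
\[
\int|u|\,\omg^M\le\frac\Gamma\pi\sup_{z'}\int\frac{\omg^M(z)}r\,\ud z\le CM^{1/2}.
\]
Hence $\int|x|\,\omg^M(t)\le CM^{1/2}t$ for $t\ge1$, and $\rho_t(\{|\xi|>V\})\le CM^{1-q}+CM^{1/2}/V$. We choose $M=V^{2/(2q-1)}$.

\medskip
\noindent\textbf{Lower bound}. Fix $\gamma\in(0,1)$ with $\frac\gamma{1-\gamma}<2-\frac2q$. By \eqref{eq:kernel-bounds} and H\"older's inequality,
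\[
\psi\le C\int\Big(\frac{y'}r\Big)^\gamma\omg'\le CI^\gamma\Big(\int r^{-\frac\gamma{1-\gamma}}\omg'\Big)^{1-\gamma}\le C .
\]
For $0\le f\le\omg$, we have $E-E[f]=\frac12\int(\psi+G[f])(\omg-f)\le C\nrm{\omg-f}_{L^1}$. So there is $c_0>0$ such that $E[f]\ge E/2$ whenever $\nrm{\omg-f}_{L^1}\le2c_0$. Fix $M$ with $\nrm{\omg-\omg^M}_{L^1}\le c_0$.

Suppose that $\int_{|x|>L}\omg(\tau)\le c_0$ at some time $\tau$. Then $f=\omg^M(\tau)\one_{\{|x|\le L\}}$ satisfies $E[f]\ge E/2$. From \eqref{eq:energy} and \eqref{eq:interp} with $p=\infty$, we get
\[
F\big[\omg(\tau)\one_{\{|x|\le L\}}\big]\ge F[f]\ge c_1>0 .
\]
Take $L=c_2t$ with $c_2$ small and $t$ large. By \eqref{eq:flux-int}, the last inequality cannot hold for all $\tau\in[0,t]$. Hence $\int_{|x|>L}\omg(\tau)>c_0$ for some $\tau\le t$. By \eqref{eq:fourth}, the part of this mass in $\{x<-L\}$ is $O(t^{-3})$. Finally, \eqref{eq:one-way} with $x_1=L/2$ and $x_2=L$, together with conservation of mass, gives
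\[
\int_{x>L/2}\omg(t)\ge c_0-Ct^{-3}\ge\frac{c_0}2
\]
for large $t$. \qed

\end{document}
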